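\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rank}{rank}

\title{Conics on Barth--Bauer octics via abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$-surface, Kummer surface, abelian surface, conic, Humbert invariant}
\subjclass[2020]{Primary 14J28; Secondary 14N25}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Degtyarev's theorem that a
Barth--Bauer octic has at most $176$ conics and that exactly one surface
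attains this bound. The number of conics is estimated in terms of the short
vectors of a positive definite lattice of rank at most three. No classification
of configurations is needed.
\end{abstract}

\maketitle

\section{Introduction}

The counting of rational curves of small degree on projective surfaces began
with the $27$ lines on a cubic and continued with the lines on quartics, studied
by F.~Schur~\cite{Schur} and B.~Segre~\cite{Segre}. For conics on $K3$-surfaces,
W.~Barth and Th.~Bauer \cite{BB,Bauer} constructed quartics with $352$ and $432$
of them. A.~Degtyarev later found the sharp upper bounds, which are $285$ in
degree~$6$ (see~\cite{D6}) and $800$ in degree~$4$ (see~\cite{D4}). The quartics
in these examples are Kummer surfaces whose exceptional curves are conics
(see~\cite{D4Kummer}). This note deals with their analogues of degree~$8$.

We work over~$\C$. The \emph{Kummer surface} $\Km(A)$ is the minimal resolution
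of $A/{\pm1}$, where $A$ is an abelian surface. It has sixteen exceptional
curves~$E_a$, indexed by the $2$-torsion points $a\in A[2]$. As in~\cite{D8}, a
\emph{Barth--Bauer octic} is a surface $X=\Km(A)$ embedded into $\PP^5$ by a very
ample complete linear system~$|h|$ with $h^2=8$ and $h\cdot E_a=2$ for all~$a$.

\begin{convention}
A \emph{conic} on~$X$ is either a smooth plane conic or a union of two distinct
lines that meet. In both cases its class~$c$ satisfies $c^2=-2$ and $c\cdot h=2$.
\end{convention}

Our purpose is a new proof of the main theorem of~\cite{D8}.

\begin{theorem}[Degtyarev~\cite{D8}; see \S\ref{proof.main}]\label{th.main}
A Barth--Bauer octic contains at most $176$ conics. This bound is attained by a
single octic up to projective equivalence, namely the surface $X_{176}$ given by
\begin{equation}\label{eq.X176}
\begin{aligned}
z_0^2+z_3^2-\phi z_4^2+\phi z_5^2&=0,\\
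z_1^2-\phi z_3^2+z_4^2-\phi z_5^2&=0,\\
z_2^2+\phi z_3^2-\phi z_4^2+z_5^2&=0,
\end{aligned}
\qquad\phi:=\frac{1+\sqrt5}2.
\end{equation}
This surface contains no lines, and all its conics are irreducible.
\end{theorem}

The argument also recovers the fact, likewise found in~\cite{D8}, that every
other Barth--Bauer octic has at most $160$ conics.

\subsection{Idea of the proof and earlier work}
The only earlier proof known to us is that of~\cite{D8}. It classifies all
configurations of lines and conics on Barth--Bauer octics by a computer-aided
enumeration of lattices of rank $17$ to~$20$. The extremal surface is then
recognized through the uniqueness of the octic with a symplectic action of the
Mukai group~$M_{20}$. That classification contains much more than
Theorem~\ref{th.main}, and we do not reprove it. Nor do we address the bound $176$
for arbitrary smooth $K3$-octics, which is announced in~\cite{D4}.

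We work on the abelian surface instead. The class~$h$ determines a polarization
$L$ of~$A$ and a positive definite lattice $M\subset\NS(A)/\Z L$ of rank at
most~$3$. If $n_k$ is the number of pairs $\pm v\in M$ of norm~$k$, then $X$ has
at most
\[
32+48n_5+32n_6+8n_9
\]
conics. The lattice~$M$ has minimum at least~$5$, and its form has rank at most
one modulo~$5$. These two properties bound the sum by~$176$. In the case of
equality they also determine $\NS(A)$, which leads to uniqueness.

Several ingredients are borrowed. The study of conics on $\Km(A)$ through
symmetric curves on~$A$ is the approach of \cite{BB,Bauer}. The form on~$M$ is a
version, for a non-principal polarization, of Kani's refined Humbert
invariant~\cite{Kani}. Sorting conics by their intersections with the curves~$E_a$
and applying the Hodge index theorem, as in \S\ref{s.patterns}, follows
\cite{D4Kummer,D8}. Equations~\eqref{eq.X176} are due to Bonnaf\'e and
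Sarti~\cite{BS}. They also related this surface to six lines in the plane and,
using a computer, found sixteen disjoint rational curves on it. In
\S\ref{proof.example} we check by hand what we need about this surface; no
novelty is claimed for the curves described there.

Apart from textbook material on surfaces and theta functions, we use Nikulin's
characterization of Kummer surfaces, the gluing of lattices along discriminant
forms, and Shioda's Torelli theorem for abelian surfaces. They are stated in
\S\ref{S.extremal}, and the upper bound depends on none of them.

\subsection{Contents of the paper}
In \S\ref{S.BB} we pass from~$X$ to~$A$ and introduce the lattice~$M$. The upper
bound is proved in \S\ref{S.bound}. In \S\ref{S.extremal} we treat the case of
equality and deduce Theorem~\ref{th.main}.

\section{Barth--Bauer octics}\label{S.BB}

Fix a Barth--Bauer octic $X=\Km(A)$. We describe its divisor classes in terms
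of~$A$ (see \S\ref{s.prelim}), apply this description to~$h$
(see \S\ref{s.polarization}), and bound the minimum of~$M$ (see \S\ref{s.M}).

\subsection{Preliminaries}\label{s.prelim}
Write $A=\C^2/\Lambda$ and identify $A[2]$ with $\Lambda/2\Lambda\cong\F_2^4$.
The group $H^2(A;\Z)$ consists of the integral alternating forms on~$\Lambda$.
It is an even unimodular lattice of signature $(3,3)$, and $\NS(A)$ is a primitive
sublattice of rank at most~$4$.

Let $\sigma\colon\tilde A\to A$ be the blow-up of $A[2]$, with exceptional
curves~$\tilde E_a$, and let $\pi\colon\tilde A\to X$ be the double covering, so
that $\pi^*E_a=2\tilde E_a$. For $c\in\NS(X)$ we have
\[
\pi^*c=\sigma^*D-\sum_am_a\tilde E_a,\qquad D\in\NS(A),\quad m_a=c\cdot E_a.
\]
The pair $(D,m)$ determines~$c$, and we write $c=(D,m)$. In this notation
\begin{equation}\label{eq.product}
(D,m)\cdot(D',m')=\tfrac12\Bigl(D\cdot D'-\sum_am_am'_a\Bigr).
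\end{equation}
The next lemma is classical, see \cite[\S4.7]{BL}.

\begin{lemma}\label{lem.parity}
If $(D,m)\in\NS(X)$, then, for all $a,b\in A[2]$,
\begin{equation}\label{eq.parity}
m_{a+b}+m_a+m_b+m_0\equiv D(a,b)\pmod2.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are additive in $(D,m)$, and both are even for the classes~$E_a$. Any
other irreducible curve on~$X$ comes from a symmetric divisor on~$A$ of class~$D$
with multiplicity $m_a$ at~$a$. Let $(H,\chi)$ be the Appell--Humbert data of
this divisor and $\theta$ its canonical theta function. The symmetry gives
$\theta(-t)=(-1)^{m_0}\theta(t)$. Combining this with the functional equation
of~$\theta$, we get, for $\lambda\in\Lambda$,
\[
\theta(\tfrac12\lambda+t)
 =(-1)^{m_0}\chi(\lambda)\,e^{\pi H(t,\lambda)}\,\theta(\tfrac12\lambda-t).
\]
The terms of lowest order in~$t$ yield $\chi(\lambda)=(-1)^{m_a+m_0}$, where
$a=\frac12\lambda$. Thus \eqref{eq.parity} is the semicharacter identity
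$\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)(-1)^{D(\lambda,\mu)}$.
\end{proof}

The \emph{weight} of~$m$ is the number of its odd entries. For a fixed~$D$, the
solutions $m\bmod2$ of~\eqref{eq.parity} form a coset of the group of the $32$
affine functions on~$\F_2^4$. In suitable coordinates this coset contains $0$,
$x_1x_2$, or $x_1x_2+x_3x_4$, according to the rank of $D\bmod2$.

The resulting weights are shown in Table~\ref{tab.weights}. Indeed, the three
polynomials have weights $0$, $4$, and~$6$. Adding an affine function that
involves a new variable gives weight~$8$. Adding any other affine function gives
a translate of the polynomial plus a constant.

\begin{table}[ht]
\caption{The number of solutions of~\eqref{eq.parity} of each weight}
\label{tab.weights}
\begin{tabular}{cccccccc}
\hline
$\rank(D\bmod2)$&$0$&$4$&$6$&$8$&$10$&$12$&$16$\\
\hline
$0$&1& & &30& & &1\\
$2$& &4& &24& &4& \\
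$4$& & &16& &16& & \\
\hline
\end{tabular}
\end{table}

In the first row $D$ is divisible by~$2$, so that $D^2\equiv0\pmod8$.

\subsection{The polarization}\label{s.polarization}
For the class~$h$ all $m_a$ equal~$2$. By Lemma~\ref{lem.parity}, we therefore
have $h=(2L,(2,\dots,2))$ for some $L\in\NS(A)$. Then \eqref{eq.product} gives
\begin{equation}\label{eq.degree}
L^2=20,\qquad h\cdot(D,m)=L\cdot D-\sum_am_a.
\end{equation}
The class $2L$ is effective and has positive square, so $L$ is ample. It is
primitive, because $\NS(A)$ is even and $L^2=20$.

\subsection{The lattice $M$}\label{s.M}
Put $j(D):=\frac12L\cdot D$ and define
\[
M:=\{D\in\NS(A)\mid j(D)\in\Z\}/\Z L,\qquad
\langle D,D'\rangle:=j(D)j(D')-5D\cdot D'.
\]
Since $j(L)=10$, the class~$L$ lies in the kernel of this form, and $j\bmod10$ is
well defined on~$M$. By the Hodge index theorem, $M$ is a positive definite
integral lattice of rank at most~$3$. We call $Q(v):=\langle v,v\rangle$ the
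\emph{norm} of~$v$, and we let $n_k$ be the number of pairs $\pm v\in M$ of
norm~$k$. Directly from the definition,
\begin{equation}\label{eq.congruence}
\langle u,v\rangle\equiv j(u)j(v)\pmod5,\qquad Q(v)\equiv j(v)^2\pmod{10}.
\end{equation}

\begin{lemma}\label{lem.minimum}
Every nonzero vector of~$M$ has norm at least~$5$.
\end{lemma}

\begin{proof}
Norms $2$ and~$3$ contradict~\eqref{eq.congruence}, and twice a vector of
norm~$1$ has norm~$4$. So assume that $Q(v)=4$. Then $j(v)\equiv\pm2\pmod{10}$,
and one of $\pm v$ is represented by a class~$D$ with $j(D)=2$. Thus
$L\cdot D=4$ and $D^2=0$.

The Hermitian form of~$D$ is then semipositive of rank one. Hence $D$ is a
positive multiple of the class of an elliptic curve $F\subset A$ through the
origin, and $L\cdot F\le4$. The curve~$F$ contains four points of $A[2]$.
By~\eqref{eq.degree}, its image in~$X$ is a curve of degree $L\cdot F-4\le0$,
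which is absurd.
\end{proof}

\section{The upper bound}\label{S.bound}

This section is devoted to the following statement. Its proof, in
\S\ref{proof.bound}, combines the two lemmas below.

\begin{theorem}\label{th.bound}
One has $n_5\le3$. The octic~$X$ has at most $176$ conics if $n_5=3$, and at most
$160$ conics otherwise.
\end{theorem}

\subsection{The pattern of a conic}\label{s.patterns}
A conic is determined by its class. Indeed, two conics in the same class have
negative intersection, so they share a component. If this component is a line,
the residual lines have the same class and coincide as well.

\begin{lemma}\label{lem.count}
The number of conics on~$X$ is at most $32+48n_5+32n_6+8n_9$.
\end{lemma}

\begin{proof}
Let $c=(D,m)$ be a conic other than the sixteen curves~$E_a$. No $E_a$ is a
component of it, so all $m_a\ge0$. The Hodge index theorem for $h$ and $c+E_a$
gives $8(2m_a-4)\le16$. Thus $m_a\le3$, with equality only if $h=2(c+E_a)$. In
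that case $c+E_a=(L,(1,\dots,1))$, and Lemma~\ref{lem.parity} would make $L$
divisible by~$2$. Hence $m_a\in\{0,1,2\}$.

Let $p$ and~$q$ be the numbers of entries of~$m$ equal to $1$ and~$2$,
respectively. Then $p$ is one of the weights in Table~\ref{tab.weights}; in
particular, it is even. The equations $c\cdot h=2$ and $c^2=-2$ read
\[
j:=j(D)=\tfrac12p+q+1,\qquad D^2=p+4q-4.
\]
Therefore $D$ defines a vector of~$M$, of norm
\begin{equation}\label{eq.norm}
Q(D)=(j-5)^2+5-10q.
\end{equation}

\emph{The case $q\ge1$.} Here $p\le16-q$ and, by the table, $p\le12$. Hence
\[
-3\le j-5\le\min\{q+2,\ \tfrac12q+4\}.
\]
We have $(q+2)^2<10q$ for $1\le q\le4$ and $(\frac12q+4)^2<10q$ for
$4\le q\le16$; by convexity it is enough to check the endpoints. Since also
$9<10q$, it follows that $Q(D)<5$. By Lemma~\ref{lem.minimum}, $D\in\Z L$.

As $2\le j\le17$, we conclude that $D=L$ and $j=10$. Then \eqref{eq.norm} gives
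$q=3$, whence $p=12$. The table leaves four choices for the set of odd entries
of~$m$, and there are four choices for the only zero entry. So this case accounts
for at most $16$ conics.

\emph{The case $q=0$.} Now $m$ is determined by $m\bmod2$, and $D^2=p-4$. The
first row of the table is impossible, since it would give $D^2\equiv4\pmod8$.
Thus $4\le p\le12$ and $3\le j\le7$. Adding~$L$ to~$D$ changes $j$ by~$10$, so
$D$, and with it~$p$, is determined by its image $v\in M$.

By~\eqref{eq.norm}, the norm of~$v$ is $5$ if $p=8$, it is $6$ if $p=6,10$, and
it is $9$ if $p=4,12$. According to the last two rows of the table, a given
vector~$v$ then comes from at most $24$, $16$, or $4$ conics, respectively. So
this case accounts for at most $2(24n_5+16n_6+4n_9)$ conics.
\end{proof}

\subsection{Short vectors}
Call a vector of~$M$ \emph{short} if its norm is $5$, $6$, or~$9$. Let
$M'\subset M$ be the sublattice generated by the vectors of norm $6$ and~$9$, and
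let $r:=\rank M'$.

\begin{lemma}\label{lem.short}
One has $n_5+r\le3$, $\ n_6\le r$, and $n_6+n_9\le2^r-1$.
\end{lemma}

\begin{proof}
Let $u\ne\pm v$ be short. Lemma~\ref{lem.minimum}, applied to $u\pm v$, gives
\begin{equation}\label{eq.angle}
2\,|\langle u,v\rangle|\le Q(u)+Q(v)-5.
\end{equation}

If $Q(u)=5$, then $\langle u,v\rangle$ is divisible by~$5$
by~\eqref{eq.congruence}, whereas $|\langle u,v\rangle|\le\frac92$
by~\eqref{eq.angle}. Thus $u$ is orthogonal to every short vector other
than~$\pm u$. This proves the first inequality.

In each pair $\pm v$ of norm~$6$, choose the vector with $j(v)\equiv1\pmod5$. The
product of two distinct chosen vectors is $1$ modulo~$5$ and at most $\frac72$ in
absolute value, so it equals~$1$. Their Gram matrix is therefore $5I+J$, where
$J$ has all entries~$1$. This matrix is positive definite, which proves the second
inequality.

The third one is the usual parity argument of Minkowski and Voronoi. A nonzero
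vector of~$2M'$ has norm at least~$20$, so it is not short. If two short vectors
$u\ne\pm v$ of~$M'$ were congruent modulo~$2M'$, we would have
\[
40\le Q(u+v)+Q(u-v)=2Q(u)+2Q(v)\le36.
\]
Hence the pairs of norm $6$ or~$9$ lie in distinct nonzero classes of $M'/2M'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.bound}}\label{proof.bound}
By Lemmas~\ref{lem.count} and~\ref{lem.short}, the number of conics is at most
\[
32+48n_5+24r+8(2^r-1),\qquad\text{where}\quad0\le r\le3-n_5.
\]
For $n_5=0$, $1$, $2$, $3$, this is at most $160$, $152$, $160$, $176$,
respectively.\qed

\begin{remark}
For a single pair of vectors of norm $9$, $6$, or~$5$, Lemma~\ref{lem.count}
gives $40$, $64$, or~$80$. These are the conic counts of the three strata of
codimension~$1$ without lines in~\cite{D8}.
\end{remark}

\section{The extremal octic}\label{S.extremal}

It remains to show that the case $n_5=3$ is realized by exactly one surface. We
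treat uniqueness and existence separately.

\begin{theorem}\label{th.unique}
A Barth--Bauer octic with $n_5=3$ contains no lines. If $X$ and~$X'$ are two such
octics, then $X$ is projectively equivalent to~$X'$ or to its complex conjugate.
\end{theorem}

\begin{theorem}[cf.~\cite{BS,D8}]\label{th.example}
Equations~\eqref{eq.X176} define a Barth--Bauer octic with at least $176$ smooth
conics.
\end{theorem}

The proofs use three standard results. For a nondegenerate even lattice~$N$, we
denote by $\discr N$ the group $N^\vee\!/N$ with its
$\mathbb Q/2\Z$-valued quadratic form.
\begin{itemize}
\item
\emph{Gluing} \cite[\S\S1.5, 1.6]{Nikulin.forms}. Let $N$ be a primitive
nondegenerate sublattice of an even unimodular lattice, and let $T=N^\perp$. There
is a canonical anti-isometry $\discr N\to\discr T$. Given another such pair
$N',T'$, two isometries $N\to N'$ and $T\to T'$ extend to an isometry of the
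unimodular lattices if and only if they commute with these anti-isometries.
\item
\emph{Shioda's theorem} \cite[Theorem~1]{Shioda}. Let $A$, $A'$ be abelian
surfaces and $g\colon H^2(A;\Z)\to H^2(A';\Z)$ a Hodge isometry of
determinant~$1$. Then $g$ or~$-g$ is induced by an isomorphism $A'\to A$. The
determinant is taken in the bases $\xi_i\wedge\xi_k$, $i<k$, obtained from
positively oriented bases $\xi_1,\dots,\xi_4$ of the groups~$H^1$.
\item
\emph{Nikulin's theorem} \cite{Nikulin.Kummer}. If a projective $K3$-surface
contains sixteen pairwise disjoint smooth rational curves, then it is the Kummer
surface of an abelian surface, with these curves as the~$E_a$.
\end{itemize}

\subsection{Proof of Theorem~\ref{th.unique}}
The three pairs of vectors of norm~$5$ are mutually orthogonal, as shown in the
proof of Lemma~\ref{lem.short}. By~\eqref{eq.congruence}, they are represented by
classes $D_1,D_2,D_3$ with $j(D_i)=5$. Then $D_i^2=4$ and $D_i\cdot D_k=5$ for
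$i\ne k$. The rational classes
\[
e_0:=\tfrac12L,\qquad e_i:=D_i-\tfrac12L\quad(i=1,2,3)
\]
are pairwise orthogonal, with squares $5,-1,-1,-1$. The classes $L,D_1,D_2,D_3$
generate the lattice
\[
N:=\Bigl\{\sum a_ie_i\Bigm|a_i\in\Z,\ \sum a_i\equiv0\pmod2\Bigr\},
\qquad\det N=-20.
\]

Thus $\NS(A)$ has rank~$4$, and $T:=\NS(A)^\perp$ is an even positive definite
lattice of rank~$2$ and determinant $20/[\NS(A):N]^2$. The determinant of such a
lattice is $0$ or~$3$ modulo~$4$, so it is not~$5$. Hence $\NS(A)=N$. In
particular, $L\cdot D$ is even for all $D\in\NS(A)$. All weights in
Table~\ref{tab.weights} are even too, so by~\eqref{eq.degree} every curve on~$X$
has even degree. Therefore $X$ has no lines.

The group $\discr N\cong\Z/5\oplus(\Z/2)^2$ is generated by
\[
\alpha:=\tfrac25e_0,\qquad\beta_\pm:=\tfrac12(e_0\pm e_1+e_2+e_3).
\]
Modulo~$2\Z$, we have $\alpha^2=\frac45$, $(2\alpha)^2=-\frac45$,
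$\beta_\pm^2=\frac12$, and $(\beta_++\beta_-)^2=1$. An isometry of $\discr N$ can
therefore only change the sign of~$\alpha$ and permute~$\beta_\pm$. These two
operations are induced by $-\mathrm{id}$ and by $e_1\mapsto-e_1$. Consequently,
\begin{itemize}
\item[$(*)$]
every isometry of $\discr N$ is induced by an isometry of~$N$ that takes $L$
to~$\pm L$.
\end{itemize}
There are two reduced even positive definite binary forms of determinant~$20$,
\[
\begin{pmatrix}2&0\\0&10\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}4&2\\2&6\end{pmatrix}.
\]
In the discriminant of the first one, the elements of order~$5$ have squares
$\pm\frac25$ rather than~$\pm\frac45$. So $T$ is the second one.

Now let $X'$ be another octic with $n_5=3$, with the corresponding $A'$, $L'$,
and~$T'$. Choose an isometry $T\to T'$. By~$(*)$ and gluing, it extends to an
isometry
\[
g\colon H^2(A;\Z)\to H^2(A';\Z),\qquad g(L)=\pm L'.
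\]
The only isotropic lines in $T'\otimes\C$ are $H^{2,0}(A')$ and $H^{0,2}(A')$.
Passing from $X'$ to its complex conjugate keeps the lattice $H^2(A';\Z)$,
interchanges these lines, and changes the sign of~$L'$. We may thus assume that
$g$ is a Hodge isometry.

The reflection of $H^2(A;\Z)$ in the $(-2)$-vector $e_1-e_2$ fixes $L$ and~$T$
pointwise and has determinant~$-1$. Composing with it if necessary (a device also
used in~\cite{Ma}), we may assume that $\det g=1$. Shioda's theorem then gives an
isomorphism $f\colon A'\to A$ with $f^*L=\pm L'$. The sign is~$+$, since both
classes are ample. The induced isomorphism $X'\to X$ pulls $h=(2L,(2,\dots,2))$
back to~$h'$, and so it is projective.\qed

\subsection{Proof of Theorem~\ref{th.example}}\label{proof.example}
Let $Y\subset\PP^5$ be given by~\eqref{eq.X176}. These equations are linear in
the squares~$z_i^2$. Using $\phi^2=\phi+1$, one checks that their general
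solution is $z_i^2=l_i(u,v,w)$, where
\[
\begin{aligned}
l_0&=u+\phi v,&\qquad l_1&=-(v+\phi w),&\qquad l_2&=w+\phi u,\\
l_3&=v-\phi w,& l_4&=-(w-\phi u),& l_5&=u-\phi v.
\end{aligned}
\]
This defines a finite map $Y\to\PP^2$, $z\mapsto(u:v:w)$. The coefficient vectors
of the forms $\pm l_i$ are the cyclic permutations of $(\pm1,\pm\phi,0)$, that is,
the vertices of a regular icosahedron. Each rotation of the icosahedron permutes
the~$l_i$ up to sign. Hence it lifts to a monomial transformation of the
coordinates~$z_i$ that preserves~$Y$.

No three of the six axes through the vertices are coplanar, so any three of
the~$l_i$ are linearly independent. It follows that at most two coordinates vanish
at a point of~$Y$, and that each nontrivial linear combination of the
quadrics~\eqref{eq.X176} involves at least four coordinates. The three
differentials are therefore independent along~$Y$, and $Y$ is a smooth
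$K3$-surface of degree~$8$.

\smallskip
\emph{Ninety-six conics.} For each~$i$, let $K_i\subset\PP^2$ be the smooth conic
tangent to the five lines $l_k=0$, $k\ne i$. It is not tangent to the sixth line.
Otherwise, a nonzero quadratic form would vanish at all vertices of the
icosahedron. Such a form has no mixed terms, and its diagonal coefficients satisfy
$a+\phi^2b=b+\phi^2c=c+\phi^2a=0$, so they vanish too. In particular, the six
conics~$K_i$ are distinct.

Parametrize $K_i$ by quadratic forms in $(s,t)$. Then each $l_k$, $k\ne i$, becomes
the square of a linear form~$\lambda_k$, no two of the $\lambda_k$ being
proportional, and $l_i$ becomes a quadratic form~$\kappa$ with distinct roots. The
equations
\[
z_k=\pm\lambda_k(s,t)\quad(k\ne i),\qquad z_i^2=\kappa(s,t)
\]
define smooth conics in~$Y$ lying over~$K_i$. The signs, up to a common change,
can be chosen in $16$ ways. These choices give distinct conics, as one sees over a
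general point of~$K_i$. We obtain $6\cdot16=96$ conics.

\smallskip
\emph{Eighty conics.} Let $\ell\subset\PP^2$ be the line $u+v+w=0$. In the
coordinates $l_0,l_1,l_2$ it is given by $l_0-l_1+l_2=0$, and on it one has
$l_{i+3}=\phi l_i$ for $i=0,1,2$. Its preimage in~$Y$ thus consists of the eight
smooth conics
\begin{equation}\label{eq.eight}
z_0^2-z_1^2+z_2^2=0,\qquad
z_{i+3}=\epsilon_i\sqrt\phi\,z_i\quad(i=0,1,2),\qquad\epsilon_i=\pm1.
\end{equation}
The vector $(1,1,1)$ points to the center of one of the twenty faces of the
icosahedron. Hence the rotations take $\ell$ to ten distinct lines, over which we
find $80$ conics. They differ from the previous $96$, whose images in~$\PP^2$ are
not lines.

\smallskip
\emph{Sixteen disjoint conics.} Let $Z$ be the union of the four
conics~\eqref{eq.eight} with $\epsilon_0\epsilon_1\epsilon_2=1$. Any two of them
differ in two signs. At a common point, two of $z_0,z_1,z_2$ would vanish, and
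then so would all six coordinates. Thus the four conics are disjoint. On~$Z$ we
have
\[
P:=z_0z_1\cdots z_5=f(u,v,w),\qquad\text{where}\quad f:=\phi^{3/2}l_0l_1l_2.
\]

Let $G$ be the group of the four rotations that change an even number of signs of
$u,v,w$. It preserves
\[
P^2=(u^2-\phi^2v^2)(v^2-\phi^2w^2)(w^2-\phi^2u^2).
\]
Changing the sign of one coordinate if necessary, we can therefore lift each
$\rho\in G$ so as to preserve~$P$. The image $Z_\rho$ of~$Z$ under this lift
consists of four disjoint conics lying over $\rho(\ell)$, and $P=f\circ\rho$
on~$Z_\rho$.

Suppose that $Z_\rho$ and $Z_{\rho'}$, with $\rho\ne\rho'$, have a common point,
lying over $x=(u,v,w)$. Put $y:=\rho x$ and $\tau:=\rho'\rho\ne1$. Then $y$ and
$\tau y$ both lie on~$\ell$, and $f(\tau y)=f(y)$. The first condition forces $y$
to be proportional to a cyclic permutation of $(0,1,-1)$, with $\tau y=-y$. Since
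$f$ is a cubic form, the second condition becomes $f(y)=0$. But none of
$l_0,l_1,l_2$ vanishes at such a point, a contradiction.

Hence the four sets~$Z_\rho$ make up sixteen pairwise disjoint smooth conics. By
Nikulin's theorem, $Y$ is a Barth--Bauer octic.\qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
The bound $176$ is given by Theorem~\ref{th.bound}, and by
Theorem~\ref{th.example} it is attained by~$X_{176}$. Let $X$ be any Barth--Bauer
octic with more than $160$ conics. By Theorem~\ref{th.bound}, both $X$
and~$X_{176}$ have $n_5=3$. Equations~\eqref{eq.X176} are real, so $X_{176}$ is its
own complex conjugate. Theorem~\ref{th.unique} now shows that $X$ is projectively
equivalent to~$X_{176}$ and contains no lines. In particular, all its conics are
irreducible.\qed

\end{document}
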